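\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[The Index of the Canonical Gerbe]{The Index of the Canonical Gerbe of Parabolic Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the index of the canonical gerbe of regularly stable parabolic $G$-bundles on a curve, for every almost simple group $G$, every degree, every quasi-parabolic type and every character of the center. For $\SL_n/\mu_m$ and for half-spin groups the index can depend on the genus. For symplectic and orthogonal bundles we allow arbitrary weights, and settle the cases left open by Biswas, Coskun and Dhillon.
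\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective curve $X$ of genus $g\ge 2$ over an algebraically closed field of characteristic zero, and a semisimple group $G$ with center $Z$. A stable parabolic $G$-bundle is \emph{regularly stable} if $Z$ is its whole automorphism group. Each component of the stack of such bundles is a $Z$-gerbe over its coarse moduli space, called the \emph{canonical gerbe}. A character $\chi$ of $Z$ turns it into a Brauer class over the function field. Our aim is to compute the index $\ind(\chi)$ of this class.

Biswas, Coskun and Dhillon \cite{BCD} treated $\Sp_{2n}$ and $\SO_{2n}$. Let $\epsilon$ be the greatest common divisor of the rank, the degree and the parabolic multiplicities, and let $\epsilon_2$ be its $2$-part. Taking $\epsilon$ even, and $\epsilon\ge4$ in the orthogonal case, they found the index to be $\epsilon_2$. The exception was $\SO_{2n}$ with $\epsilon$ a power of $2$, where both $\epsilon/2$ and $\epsilon$ remained possible. The index for parabolic vector bundles is also known \cite{Ho,BDL}. For general $G$ without parabolic points, Biswas and Hoffmann computed the period \cite{BH2}. Related Brauer groups are computed in \cite{BHo,BCDe}, and the symplectic index is applied to essential dimension in \cite{DR}.

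Theorem \ref{t:classical} gives the index for $\Sp_{2n}$ and $\SO_{2n}$, for all weights and on all components. In the case left open in \cite{BCD} it is $\epsilon$ on the components containing the degeneration used there. On all other components it is $1$, so the orthogonal statement of \cite{BCD} has to be read with this restriction.

Theorem \ref{t:main} gives the index for all almost simple groups. In degree zero it is the greatest common divisor of the dimensions of certain representations of a Levi subgroup. In nonzero degree the genus enters. For example, take the half-spin group of type $D_r$ with $r\equiv2\pmod 4$, in nonzero degree and without parabolic points. Then the period is $2$ and the index is
\[
2^{\min(r-1,\ 2\lceil g/2\rceil+1)} .
\]

The idea is to extend a twisted sheaf from the generic point to the whole stack, unstable bundles included, and to evaluate it on split bundles. Extending twisted sheaves and restricting them to points with many automorphisms is a known device; see \cite{Ho} and compare \cite{RV}. To obtain the bounds that involve the genus, we let the split bundle move in a real torus and use the integrality of the Chern character there.

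Section \ref{s:stack} recalls what we need about the moduli stack. Section \ref{s:twisted} contains the upper bounds and a first lower bound. The sharp lower bounds for $\SL_n/\mu_m$ and for half-spin groups occupy Sections \ref{s:A} and \ref{s:D}. Section \ref{s:classical} deals with symplectic and orthogonal bundles, and Section \ref{s:main} collects the results. Two lemmas on characters are proved in the appendix.

\subsection{Conventions}
\begin{itemize}
\item The index is unchanged by extensions of algebraically closed base fields, so we work over $\mathbb C$.
\item We only consider components that contain a regularly stable bundle.
\item $\widetilde G$ is the universal cover of $G$, with center $\widetilde Z$, and $A=\pi_1(G)\subset\widetilde Z$.
\item $T\subset G$ is a maximal torus, with cocharacter lattice $\Lambda$. We write $\Delta$ for the simple roots, and $\Omega$, $Q$, $Q^\vee$ for the weight, root and coroot lattices. Thus $A=\Lambda/Q^\vee$, and $\Omega/Q$ is the character group of $\widetilde Z$.
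\item For $I\subset\Delta$, we denote by $P_I$, $L_I$, $W_I$ the standard parabolic subgroup, its Levi subgroup and its Weyl group. For $\psi\in\Omega/Q$ put
\[
n_\psi(I)=\gcd\{\,|W_I\lambda| : \lambda\in\Omega,\ \lambda\equiv\psi \bmod Q\,\}.
\]
This is the greatest common divisor of the dimensions of the representations of $\widetilde L_I\subset \widetilde G$ with central character $\psi$. For $I=\Delta$ these are Merkurjev's numbers \cite{Me}.
\item $J$ is the Jacobian of $X$, and $\theta$ is the class of its theta divisor. Poincar\'e bundles are normalized at a non-parabolic point $x_0$.
\end{itemize}

\section{The Moduli Stack of Parabolic Bundles}\label{s:stack}

\subsection{Parabolic $G$-bundles}
Fix $d\in A$, distinct points $x_i\in X$ (finitely many, possibly none) and subsets $I_i\subset\Delta$. Put $I=\bigcap_i I_i$, with $I=\Delta$ if there are no points. Let $\B$ be the stack of all $G$-bundles of degree $d$ with a reduction of the fiber over each $x_i$ to $P_{I_i}$. It is a flag bundle over a component of the stack of $G$-bundles, so it is smooth and connected.

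Parabolic weights serve only to select the open regularly stable substack. Hence the generic gerbe of $\B$ does not depend on them. Let $K$ be the function field of the moduli space, over which this gerbe lives.

\subsection{Cohomology}\label{ss:coh}
By \cite{AB,HS} and the Leray--Hirsch theorem, $H^*(\B,\QQ)$ is generated by two kinds of classes:
\begin{itemize}
\item the K\"unneth components of the characteristic classes of the universal bundle;
\item the \emph{local classes}, namely the characteristic classes of the $P_{I_i}$-bundles at the points $x_i$. They are given by $W_{I_i}$-invariant homogeneous polynomials of positive degree on $\operatorname{Lie}T$.
\end{itemize}
In particular every rational class is pulled back from the corresponding stack $\B^{ad}$ for the adjoint group. We shall use repeatedly that the Chern character of a $K$-theory class on a real torus is integral.

\subsection{The twisted moduli stack}\label{ss:tw}
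Suppose that $G$ is almost simple and that $A$ is cyclic of order $m$, generated by $\omega\in\Lambda$. Let $\delta\in\Lambda$ lift $d$. Let $(\ ,\ )$ be the invariant form on $\Lambda_\QQ$ for which short coroots have square length $2$, and put $\delta^*=(\delta,\cdot)\in\Omega/Q$. The cocharacter $m\omega$ of $\widetilde G$ identifies $\mu_m$ with $A$.

Let $\widetilde\B\to\B$ be the twisted moduli stack of \cite[Section 2]{BLS}. It classifies quasi-parabolic bundles under $(\widetilde G\times\mathbb G_m)/\mu_m$ whose associated line bundle is identified with a fixed power of $\OO(x_0)$. The group $\Gamma=J[m]$ of $\mu_m$-bundles trivialized at $x_0$ acts on it by tensor product. The quotient $[\widetilde\B/\Gamma]\to\B$ is the gerbe of liftings to $\widetilde G$ of the fiber over $x_0$. Twisting a fixed split bundle by $(m\omega)(M)$, for $M\in J$, gives a morphism $\iota:J\to\widetilde\B$. It is equivariant when $\Gamma$ acts on $J$ by translation.

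We quote the following from \cite[Propositions 4.2.3 and 4.4.7]{BH1}. If there are no parabolic points, $\widetilde\B$ has only constant functions, and its Picard group is infinite cyclic. It has a generator $\LL$ on which $\widetilde Z$ acts by $\pm\delta^*$ and for which
\begin{equation}\label{e:L}
c_1(\iota^*\LL)=m^2(\omega,\omega)\,\theta .
\end{equation}
In the presence of parabolic points, $\LL$ denotes the pullback of this bundle.

\section{Twisted Sheaves}\label{s:twisted}

A complex has \emph{weight} $\chi$ if $Z$ acts on its cohomology sheaves through $\chi$.

\begin{lem}\label{l:rank}
The index $\ind(\chi)$ is the greatest common divisor of the ranks of the perfect complexes of weight $\chi$ on $\B$. Suppose that a group $H\supset Z$ acts by automorphisms on some point of $\B$. Then $\ind(\chi)$ is the dimension of a virtual representation of $H$ on which $Z$ acts by $\chi$.
\end{lem}

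\begin{proof}
The index is the least positive rank of a sheaf of weight $\chi$ on the generic gerbe, and it divides all such ranks \cite[Proposition 3.1.2.1]{Lie}. Spread a sheaf of minimal rank out to an open substack. Extend it successively over an exhaustion of $\B$ by quasi-compact open substacks \cite[15.5]{LM}, each time keeping the summand of weight $\chi$. The result is coherent on $\B$, hence perfect, as $\B$ is smooth. For the last statement, take its derived pullback to $BH$.
\end{proof}

\subsection{Tits classes}
The adjoint bundle of the universal bundle descends to $X_K$, together with its parabolic reductions. The obstruction to lifting it to $\widetilde G$ lies in $H^2(X_K,\widetilde Z)$. It gives a class $b_\psi\in\Br(X_K)$ for each $\psi\in\Omega/Q$.

\begin{lem}\label{l:rigid}
The value $\beta(\psi)=b_\psi(x)\in\Br(K)$ does not depend on $x\in X(\mathbb C)$. If $\chi$ is a character of $Z$, then $\beta(\chi)$ is the class of the canonical gerbe.
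\end{lem}

\begin{proof}
Evaluation of Brauer classes on divisors factors through $\Pic(X_K)$ \cite{Li}. The class $b_\psi$ is torsion, and the difference of two points lies in the divisible group $J(\mathbb C)$. This proves the first claim. For the second, $E\mapsto E_x$ is a morphism of $Z$-gerbes from the generic gerbe to the gerbe of liftings to $G$ of the adjoint fiber at $x$.
\end{proof}

We write $\ind(\psi)$ for the index of $\beta(\psi)$, for any $\psi\in\Omega/Q$. Since $\beta$ is additive, $\ind(\psi+\psi')$ divides $\ind(\psi)\ind(\psi')$.

\begin{prop}\label{p:levi}
Let $G$ be semisimple. Then $\ind(\psi)$ divides $n_\psi(I)$ for all $\psi\in\Omega/Q$. Let $\delta\in\Lambda$ lift $d$, and put $I_\delta=\{\alpha\in\Delta:\alpha(\delta)=0\}$. Then $n_\chi(I\cap I_\delta)$ divides $\ind(\chi)$ for every character $\chi$ of $Z$.
\end{prop}

\begin{proof}
Decompose $f\in\ZZ[\Omega]$ as $\sum_\psi f_\psi$ according to the classes of the weights modulo $Q$. The elements $f$ such that $\ind(\psi)\mid\dim f_\psi$ for all $\psi$ form a subring $\mathcal R$.

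Let $V$ be a representation of $\widetilde L_{I_i}$ with central character $\psi$. Twisting $\operatorname{End}V$ by the parabolic reduction at $x_i$ gives a central simple algebra of degree $\dim V$ and class $\pm b_\psi(x_i)$. By Lemma \ref{l:rigid}, $\mathcal R$ therefore contains $\ZZ[\Omega]^{W_{I_i}}$ for every $i$. Similarly it contains $\ZZ[\Omega]^{W_\Delta}$. By Lemma \ref{l:generate} it contains $\ZZ[\Omega]^{W_I}$, which is the first assertion.

For the second, give the split bundle $\delta(\OO(x_0))$ the standard reduction at every $x_i$. The group $L_{I\cap I_\delta}$ acts on it by automorphisms, and Lemma \ref{l:rank} applies.
\end{proof}

\subsection{Upper bounds from theta groups}
We return to the situation of Section \ref{ss:tw}. For $k\in\ZZ$ let $h_k$ be the denominator of $k(\omega,\omega)$. The generic gerbe of $[\widetilde\B/\Gamma]$ has the classes $\beta(\psi)$. So $\ind(\psi)$ divides the rank of any $\Gamma$-equivariant perfect complex of weight $\psi$ on $\widetilde\B$. The following commutator computation is of the kind made in \cite{BLS}.

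\begin{lem}\label{l:heis}
The bundle $\LL^k$ is $\Gamma$-invariant, and its commutator pairing is the Weil pairing raised to the power $km(\omega,\omega)$. Moreover $\ind(k\delta^*)$ divides $h_k^g$.
\end{lem}

\begin{proof}
We may forget the parabolic points. By \eqref{e:L}, the Picard group of $\widetilde\B$ injects into the N\'eron--Severi group of $J$, on which translations act trivially. Hence $\LL^k$ is invariant. It defines a central extension of $\Gamma$ by $\mathbb C^*$, which can be computed after pulling back by $\iota$. For a line bundle of class $am\theta$ on $J$, the commutator pairing on $J[m]$ is the $a$-th power of the Weil pairing \cite[Section 23]{Mu1}. This gives the stated pairing, which has order $h_k$.

The extension thus has a representation of dimension $h_k^g$ on which $\mathbb C^*$ acts by $z\mapsto z^{-1}$. Its tensor product with $\LL^k$ is $\Gamma$-equivariant, of weight $\pm k\delta^*$ and rank $h_k^g$.
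\end{proof}

In type $D_r$ we use the standard coordinates, and $v$ denotes the class of the vector representation. The \emph{half-spin group} ($r$ even) has $\Lambda=Q^\vee+\ZZ\delta$ with $\delta=(\frac12,\dots,\frac12)$.

\begin{prop}\label{p:Dupper}
Let $d\ne0$, and let $\chi$ be the nontrivial character of $Z$. If $G=\SO_{2r}$ with $r\ge 4$, or if $G$ is a half-spin group with $4\mid r$, then $\ind(\chi)=1$. If $G$ is a half-spin group with $r\equiv2\pmod4$, then $\ind(\chi)$ divides
\[
\gcd\bigl(n_\chi(I),\ 2^gn_v(I),\ 2^{g+1}(g-1)\bigr).
\]
\end{prop}

\begin{proof}
Take $\omega=\delta$, with $\delta=(1,0,\dots,0)$ for $\SO_{2r}$. In the first two cases $(\delta,\delta)$ is an integer, so $h_1=1$ and $\chi=\delta^*$. Lemma \ref{l:heis} gives the result.

In the last case $h_1=2$ and $\chi=\delta^*+v$. Proposition \ref{p:levi} and Lemma \ref{l:heis} show that $\ind(\chi)$ divides $n_\chi(I)$ and $2^gn_v(I)$.

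The vector representation gives a bundle $V$ on $\widetilde\B\times X$, of rank $2r$ and degree $r$ along $X$. An element $\eta\in\Gamma$ carries $V$ to $V\otimes\eta$. Let $\mathcal P$ be the Poincar\'e bundle on $X\times J$, and let $\mathcal N$ be a line bundle of class $2\theta$ on $J$. Let $\Gamma$ act diagonally on $\widetilde\B\times X\times J$. Then $V\otimes\mathcal P$ is equivariant. By Lemma \ref{l:heis} the commutator pairings of $\LL$ and $\mathcal N$ both equal the Weil pairing on $J[2]$, so $\LL\otimes\mathcal N$ can be made equivariant as well.

The direct image of $V\otimes\mathcal P\otimes\LL\otimes\mathcal N$ on $\widetilde\B$ is therefore an equivariant perfect complex of weight $\chi$. (In effect we have tensored $V$ with a Raynaud bundle \cite{Ra}.) We have $\ch\mathcal P=1+\gamma-\theta[x]$, where $\gamma\in H^1(X)\otimes H^1(J)$ and $[x]$ is the class of a point. So Riemann--Roch gives the rank
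\[
2^g\bigl(r+2r(1-g)\bigr)-2r\cdot2^{g-1}g=3r\,2^g(1-g).
\]
As $\ind(\chi)$ is a power of $2$ and $r/2$ is odd, $\ind(\chi)$ divides $2^{g+1}(g-1)$.
\end{proof}

\section{The Lower Bound for $\SL_n/\mu_m$}\label{s:A}

Let $G=\SL_n/\mu_m$ and $q=n/m$. Represent $d$ by an integer and put $D=qd$. Locally on the base, an object of $\B$ consists of a vector bundle $E$ of rank $n$ with flags, a line bundle $N$ of degree $d$, and an isomorphism $\det E\cong N^q$. The pairs $(E,N)$ and $(E\otimes M,N\otimes M^m)$ are identified. The stack $\widetilde\B$ is obtained by fixing $N$.

Identify $\Omega/Q$ with $\ZZ/n$, and let $\omega$ be $q$ times the first fundamental coweight. Then
\[
(\omega,\omega)=q^2\,\frac{n-1}{n},\qquad h_k=\frac{m}{\gcd(m,kq)},\qquad \delta^*=D.
\]
Let $\epsilon_I$ be the greatest common divisor of the block sizes of $L_I$. Equivalently, it is the greatest common divisor of $n$ and all multiplicities of the flags. For a character $\chi$ of $Z$ put
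\[
\tau_k=\frac{\epsilon_I}{\gcd(\epsilon_I,\chi-kD)} .
\]

\subsection{Hecke operators}
Let $y,z$ be non-parabolic points. Consider diagrams $E\supset E'\subset E''$, where $E/E'$ has length one and is supported at $y$, and $E''/E'$ has length one and is supported at $z$. For given $E$, they form a $\mathbb P^{n-1}$-bundle over $\mathbb P^{n-1}$. This space carries the line bundle $\ell=E/E'$ and the bundle $\mathcal Q=E'(z)/E''$ of rank $n-1$. The bundle $E''$ inherits the flags of $E$, and $\det E''=(\det E)(z-y)$.

Take $y=z$. Then $(E'',N)$ is again an object of $\B$, and $\ell\otimes\mathcal Q^\vee$ is unchanged when $E$ is tensored with a line bundle. So the diagrams form a smooth proper stack $\pi:\mathcal H\to\B$. On the Grothendieck group of perfect complexes on $\B$ we define
\[
\Pi^z_kF=(-1)^kR\pi_*\bigl(F(E'')\otimes\ell^k\otimes\textstyle\bigwedge^k\mathcal Q^\vee\bigr),\qquad 0\le k<n .
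\]
These operators preserve weights. The natural map $\ell\to\mathcal Q$ is a regular section of $\ell^{-1}\otimes\mathcal Q$. It vanishes on the locus $E''=E$, which is a $\mathbb P^{n-1}$-bundle over $\B$. Its Koszul complex, a form of Beilinson's resolution of the diagonal \cite{Be}, gives
\begin{equation}\label{e:unity}
\sum_{k=0}^{n-1}\Pi_k^zF=F .
\end{equation}

\subsection{Moving the Hecke points}
Choose a symplectic basis $a_i,b_i$ of $H_1(X,\ZZ)$ in which the $b_i$ are disjoint simple closed curves avoiding the parabolic points. Choose $z_i\in b_i$.

\begin{lem}\label{l:hecke}
Let $F$ be perfect of weight $\chi$. Put $F'=\Pi^{z_1}_{k_1}\cdots\Pi^{z_g}_{k_g}F$ and $\rho=\rk F'$. Then:
\begin{enumerate}
\item $h_{k_1}\cdots h_{k_g}$ divides $\rho$;
\item for each $i$, one of $\tau_{k_i}$, $\tau_{-k_i}$ divides $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X^g_\circ\subset X^g$ be the open set of tuples $(y_i)$ of non-parabolic points such that the sets $\{y_i,z_i\}$ are pairwise disjoint. Over $\Pic^d(X)\times X^g_\circ$, with $N$ the Poincar\'e bundle, put
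\[
L=N^q\Bigl(\sum_i(y_i-z_i)\Bigr),\qquad E=L\oplus\OO^{n-1},
\]
and give $E$ the standard flags. Perform the modifications above at all pairs $(y_i,z_i)$. The resulting bundle $E''$ has determinant $N^q$, so it defines an object of $\B$. Let $\Psi$ be $(-1)^{\sum k_i}$ times the direct image on $\Pic^d(X)\times X^g_\circ$ of
\[
F(E'')\otimes\bigotimes_i\bigl(\ell_i^{k_i}\otimes\textstyle\bigwedge^{k_i}\mathcal Q_i^\vee\bigr).
\]
Where $y_i=z_i$ for all $i$, the class $\Psi$ is the pullback of $F'$. In particular it has rank $\rho$.

Put $\lambda_i=c_1(E_{y_i})/n$ and $\lambda_i'=c_1(E_{z_i})/n$. The rational classes $\ch(\ell_i)e^{-\lambda_i}$ and $\ch(\mathcal Q_i)e^{-\lambda_i'}$ come from the analogous Hecke stack of projective bundles over $\B^{ad}\times X^g_\circ$. So does $\ch F(E'')$, by Section \ref{ss:coh}. Grothendieck--Riemann--Roch and base change now give
\begin{equation}\label{e:GRR}
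\ch\Psi=\Xi\cdot\exp\sum_ik_i(\lambda_i-\lambda'_i),
\end{equation}
where $\Xi$ is pulled back from the rational cohomology of $\B^{ad}\times X^g_\circ$.

Restrict to the real torus $\mathbb T=\Pic^d(X)\times b_1\times\dots\times b_g$. Use coordinates $\sum(s_ia_i+t_ib_i)$ on the first factor and $u_i\in\mathbb R/\ZZ$ on $b_i$, with $z_i$ at $u_i=0$. Then $\theta=\sum ds_i\wedge dt_i$. The map $L:\mathbb T\to\Pic^D(X)$ is homotopic to $\sum\bigl(qs_ia_i+(qt_i+u_i)b_i\bigr)$, so it pulls $\theta$ back to
\[
\theta_L=\sum_i q\,ds_i\wedge(q\,dt_i+du_i).
\]
On $\mathbb T$ we have $c_1(L_x)=0$ for every fixed $x\in X$. Thus $\lambda_i'$ and the local classes vanish. On $X\times\mathbb T$ we have $c_1(L)^2=-2\theta_L[x]$ and $c_1(L)^3=0$. By Section \ref{ss:coh}, $\Xi$ is therefore a polynomial in $\theta_L$ and the $du_i$, with constant term $\rho$.

Line bundles pulled back from a circle have zero first Chern class, so $c_1(L_{y_i})=q\,c_1(N_{y_i})$. The mixed component of the Poincar\'e class is given by the intersection form. Hence
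\[
\lambda_i=\frac1m\,c_1(N_{y_i})=\pm\frac1m\,ds_i\wedge du_i .
\]

To prove (1), restrict further to the subtorus given by $u_i=-qt_i$ for all $i$. There $\theta_L=0$, so $\Xi$ is a polynomial in the $dt_i$. For $\Sigma\subset\{1,\dots,g\}$, the coefficient of $\prod_{i\in\Sigma}ds_i\wedge dt_i$ in \eqref{e:GRR} is $\pm\rho\prod_{i\in\Sigma}(k_iq/m)$. It must be an integer. For a prime $p$, take $\Sigma=\{i:p\mid h_{k_i}\}$. This gives the $p$-part of (1).

To prove (2), pull $\det F'$ back to $\widetilde\B$. As $\widetilde\B$ is a tower of flag bundles, the pullback is $\LL^a$ times a product of powers of the determinants of the graded pieces of the flags, for some $a\in\ZZ$. Comparing weights gives
\begin{equation}\label{e:wt}
\chi\rho\equiv\pm aD\pmod{\epsilon_I}.
\end{equation}
The degree two part of $\Xi$ is $c\,\theta_L$ plus a form in the $du_i$, for some $c\in\QQ$. Set all $u_i=0$ and pull back along $J\to\Pic^d(X)$, $M\mapsto M^m(dx_0)$. The family becomes $\iota$ and $\theta_L$ becomes $n^2\theta$, so \eqref{e:L} gives $c=a(n-1)/n$. The coefficient of $ds_i\wedge du_i$ in $c_1(\Psi)$ is then
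\[
\frac{a(n-1)\pm k_i\rho}{m}.
\]
It is an integer, so $a\equiv\pm k_i\rho\pmod m$. Since $\epsilon_I$ divides $mD=nd$, the congruence \eqref{e:wt} becomes $(\chi\mp k_iD)\rho\equiv0\pmod{\epsilon_I}$. This is (2).
\end{proof}

\begin{prop}\label{p:A}
The number $\gcd_{k\in\ZZ}(h_k^g\tau_k)$ divides $\ind(\chi)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:rank} and \eqref{e:unity}, it suffices to show that it divides every rank $\rho$ occurring in Lemma \ref{l:hecke}. Fix a prime $p$, with valuation $v_p$, and choose $i$ with $v_p(h_{k_i})$ minimal. For $k=k_i$ or $k=-k_i$, the lemma gives
\[
v_p(\rho)\ge v_p(h_k^g)\quad\text{and}\quad v_p(\rho)\ge v_p(\tau_k).
\]
If $v_p(\tau_k)\ge v_p(\tau_0)$, then $v_p(\rho)\ge v_p(h_0^g\tau_0)$, because $h_0=1$.

Otherwise $v_p(\chi-kD)>v_p(\chi)$, and so $v_p(kD)=v_p(\chi)$. Then some multiple $k'$ of $k$ satisfies $p\nmid\tau_{k'}$. As $h_{k'}$ divides $h_k$, we get $v_p(\rho)\ge v_p(h_{k'}^g\tau_{k'})$.
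\end{proof}

\section{The Lower Bound for Half-Spin Groups}\label{s:D}

Let $G$ be the half-spin group of type $D_r$, with $r\equiv2\pmod4$ and $r\ge6$, and let $d\ne0$. As before $\delta=(\frac12,\dots,\frac12)$. The weights in the nontrivial class $\chi$ are the $\lambda\in\delta+\ZZ^r$ such that $\sum_l(\lambda_l-\frac12)$ is odd.

In this section we assume that $I$ contains both spin nodes. Then $L_I$ has blocks of type $\mathrm{GL}_{m_j}$, followed by a block of type $D_s$ on the last $s\ge2$ coordinates. We have $n_\chi(I)=2^{s-1}$. Indeed, the even sign changes of the last $s$ coordinates act freely on weights of class $\chi$, and a half-spin representation of $D_s$ attains this bound.

The number $n_v(I)$ divides $2r$ and every $m_j$. It is a power of $2$, because by Proposition \ref{p:levi} for $\widetilde G$ it is the index of a class of period at most $2$. Thus $n_v(I)\in\{1,2,4\}$.

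Fix a perfect complex $F$ of weight $\chi$ on $\B$.

\subsection{Restriction to split bundles}
Let $\xi=(\xi_1,\dots,\xi_r)$ be the coordinates on $\operatorname{Lie}T$. As basic invariants $R$ we take $\frac12\sum\xi_l^2$, the power sums $\sum\xi_l^{2i}$ for $2\le i<r$, and the Pfaffian $\xi_1\cdots\xi_r$. All but the first have degree at least $4$. Let $\Theta$ and $\Phi$ be the integrals over $X$ of the characteristic classes attached to the first and the last.

Fix an expression of $\ch F$ as a power series in the generators of Section \ref{ss:coh}, and write it as
\[
\ch F=\sum_j\nu_j\frac{\Theta^j}{j!}+\Phi\sum_j\nu'_j\frac{\Theta^j}{j!}+\cdots,
\]
where each omitted term contains $\Phi^2$ or another generator. Define linear forms $\nu,\nu'$ on $\QQ[y]$ by $\nu(y^j)=\nu_j$ and $\nu'(y^j)=\nu'_j$. Note that $\nu_0=\rk F$.

For $\mu\in\delta+Q^\vee$, consider the $T$-bundle $\mu(\OO(x_0))\otimes\delta(\mathcal P)$ on $X\times J$, with the standard parabolic reductions. It defines a morphism $J\times BT\to\B$. The pullback of $\ch F$ is a finite sum
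\[
f_\mu=\sum_\lambda c_\lambda e^{\lambda(\xi)},\qquad c_\lambda\in H^*(J,\ZZ),
\]
over weights $\lambda$ of class $\chi$. The characteristic class attached to $R$ pulls back to $R(\xi+\gamma\delta+[x]\mu)$, which is
\begin{equation}\label{e:gens}
R(\xi)+\gamma\,\partial_\delta R(\xi)+[x]\bigl(\partial_\mu R(\xi)-\theta\,\partial_\delta^2R(\xi)\bigr).
\end{equation}
In particular $\Theta$ becomes $(\mu,\xi)-\frac r4\theta$. The local classes become $W_I$-invariant polynomials in $\xi$.

Let $\alpha_\pm=\xi_1\pm\xi_2$, and let $T_\pm$ be the shift $\mu\mapsto\mu+\alpha_\pm^\vee$. For a polynomial $\phi\in\ZZ[y_+,y_-]$ put
\[
f[\phi]=\phi\Bigl(\frac{T_+-1}{e^{\alpha_+}-1},\ \frac{T_--1}{e^{\alpha_-}-1}\Bigr)f_\mu\Big|_{\mu=\delta}.
\]

\begin{lem}\label{l:diff}
The element $f[\phi]$ is again a finite sum $\sum c_\lambda e^{\lambda(\xi)}$ over weights of class $\chi$, with $c_\lambda\in H^*(J,\ZZ)$. If $\phi$ involves only $y_+$, then $f[\phi]$ is invariant under every $w\in W_I$ that fixes $\delta$ and $\alpha_+$.
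\end{lem}

\begin{proof}
For a root $\alpha$, the polynomial $\partial_{\alpha^\vee}R$ is divisible by $\alpha$. By \eqref{e:gens}, $f_{\delta+i\alpha_+^\vee+i'\alpha_-^\vee}$ is therefore a power series in $i\alpha_+$ and $i'\alpha_-$ whose coefficients do not depend on $i,i'$. So $(T_+-1)^j(T_--1)^{j'}f_\mu|_{\mu=\delta}$ is divisible by $\alpha_+^j\alpha_-^{j'}$ as a power series in $\xi$.

The roots $\alpha_\pm$ are primitive in $\Omega$ and not proportional. Hence this Laurent polynomial is divisible by $(e^{\alpha_+}-1)^j(e^{\alpha_-}-1)^{j'}$ in $H^*(J,\ZZ)[\Omega]$. The invariance is clear from \eqref{e:gens}.
\end{proof}

\subsection{Two congruences}

\begin{lem}\label{l:even}
If $M\ge r$ is a multiple of $4$, then $\nu\bigl((y-1)^M\bigr)\in2^{s-1}\ZZ$.
\end{lem}

\begin{proof}
Put $c=\min(s-1,r-2)$. Take components in $H^0(J)$, set $\xi_l=0$ for $l\le r-c$, and work modulo $\xi_l^2$ for $l>r-c$. At $\mu=\delta$ the class $\Theta$ becomes $\frac12\sum\xi_l$, and all other generators vanish. This uses $c<s$ for the local classes, and $\xi_1=\xi_2=0$ for $\Phi$.

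On $\alpha_\pm=0$, the divided difference $(T_\pm-1)/(e^{\alpha_\pm}-1)$ acts as the derivation that sends the $[x]$-component of \eqref{e:gens} to $\partial_{\alpha_\pm^\vee}R/\alpha_\pm$. After our specialization, this quotient is $1$ for the quadratic invariant, $0$ for the higher power sums, and $\pm\xi_3\cdots\xi_r$ for the Pfaffian. Consequently
\[
f[\phi]=\nu\bigl(\phi(y,y)e^{y\Theta}\bigr)+\xi_3\cdots\xi_r\,\nu'(\dot\phi),\qquad
\dot\phi=\Bigl(\frac{\partial\phi}{\partial y_+}-\frac{\partial\phi}{\partial y_-}\Bigr)(y,y).
\]
The second term is zero unless $c=r-2$.

Let $C(\phi)$ be the coefficient of $\prod_{l>r-c}\xi_l$ in $e^{-\Theta}f[\phi]$. By Lemma \ref{l:diff},
\[
C(\phi)=\sum_\lambda c_\lambda\prod_{l>r-c}(\lambda_l-\tfrac12)\in\ZZ .
\]
On the other hand, $C(\phi)=2^{-c}\nu\bigl(\phi(y,y)(y-1)^c\bigr)$, with the extra term $\nu'(\dot\phi)$ if $c=r-2$.

Suppose that $c=r-2$. Taking $\phi=(y_+-y_-)y_+^j$ shows that $2\nu'_j\in\ZZ$ for all $j$. Now take $\phi=(y_+-1)^{M-c}$. As $4\mid M-c$, the number $\nu'(\dot\phi)$ is an even integer. So for this $\phi$, and for any value of $c$,
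\[
2^{-c}\nu\bigl((y-1)^M\bigr)\equiv C(\phi)\pmod{2\ZZ}.
\]
If $s<r$, then $c=s-1$ and we are done.

If $s=r$, then $c=s-2$ and we must show that $C(\phi)$ is even. The transposition $(1\,2)$ lies in $W_I$ and preserves $f[\phi]$. So modulo $2$ only weights with $\lambda_1=\lambda_2$ contribute. For such a weight, the $r-2$ integers $\lambda_l-\frac12$ with $l\ge3$ have odd sum. As $r-2$ is even, one of them is even, and so is their product.
\end{proof}

\begin{lem}\label{l:odd}
All $\nu_j$ are integers. If $j\ge g$ is even, then $\nu_j$ is divisible by $\gcd\bigl(2^gn_v(I),2^{g+1}(g-1)\bigr)$.
\end{lem}

\begin{proof}
At $\xi=0$ only $\Theta$ survives, and $f[y_+^j]=\nu(y^je^{-yr\theta/4})$. The component in $H^0(J)$ shows that $\nu_j\in\ZZ$. Write $\int_Jf[y_+^j]=\sum c_\lambda e^{\lambda(\xi)}$, with $c_\lambda\in\ZZ$. Then
\[
\sum_\lambda c_\lambda=(-r/4)^g\,\nu_{g+j}.
\]
Since $r/2$ is odd, $2^g$ divides $\nu_{g+j}$. This settles the case $n_v(I)=1$.

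Suppose that $n_v(I)\ge2$. All $m_j$ are even, so $w=(1\,2)(3\,4)\cdots(r-1\ r)$ lies in $W_I$. It fixes $\delta$ and $\alpha_+$, and it fixes no weight of class $\chi$. Hence $\sum c_\lambda$ is even, and
\begin{equation}\label{e:g1}
2^{g+1}\mid\nu_{g+j}\qquad\text{for all }j\ge0 .
\end{equation}
This leaves only the case where $n_v(I)=4$ and $g$ is odd, in which we need divisibility by $2^{g+2}$.

In that case all $m_j$ are multiples of $4$. Let $\zeta\in\Lambda$ be the vector consisting of $(r-2)/4$ copies of $(\frac12,\frac12,-\frac12,-\frac12)$, followed by $(\frac12,\frac12)$. Then $w\zeta=\zeta$, $\alpha_+(\zeta)=1$ and $(\delta,\zeta)=\frac12$. Every $W_I$-invariant linear form vanishes on $\zeta$.

Put $\xi=t\zeta$. The odd generators are $O(t)$, and they occur in pairs. The even generators other than $\Theta$ are $O(t^2)$, and so are their divided differences. Therefore, modulo $t^2$,
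\[
f[y_+^j]=\nu\Bigl(\Bigl(\frac{e^{yt}-1}{e^t-1}\Bigr)^je^{y(t/2-r\theta/4)}\Bigr).
\]
Integrating over $J$ and taking the coefficient of $t$, we obtain
\[
\sum_\lambda c_\lambda\,\lambda(\zeta)=\tfrac12(-r/4)^g\bigl((j+1)\nu_{g+j+1}-j\nu_{g+j}\bigr).
\]
The left side is an even integer, because $w$ pairs off its terms. For even $j$, it follows from this and \eqref{e:g1} that $2^{g+2}$ divides $\nu_{g+j+1}$. As $g$ is odd, this covers all even indices that are at least $g$.
\end{proof}

\begin{prop}\label{p:Dlower}
The number $\gcd\bigl(2^{s-1},2^gn_v(I),2^{g+1}(g-1)\bigr)$ divides $\ind(\chi)$.
\end{prop}

\begin{proof}
Let $M$ be a large power of $2$. Then
\[
\rk F=\nu\bigl((y-1)^M\bigr)-\sum_{j=1}^M(-1)^j\binom Mj\nu_j .
\]
The first term is controlled by Lemma \ref{l:even}. If $j$ is odd or $j<g$, then $2^{g+2}$ divides $\binom Mj$. The remaining terms are controlled by Lemma \ref{l:odd}. Now apply Lemma \ref{l:rank}.
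\end{proof}

\section{Symplectic and Orthogonal Bundles}\label{s:classical}

We now adopt the setting of \cite{BCD}, which also allows the weight $\frac12$. Let $G$ be $\Sp_{2n}$, or $\SO_{2n}$ with $n\ge2$. A parabolic $G$-bundle is a parabolic vector bundle $E_*$ of rank $2n$, with rational weights, and a nondegenerate alternating or symmetric form $E_*\otimes E_*\to\OO_X$. In the orthogonal case it also carries an orientation. Such bundles are equivariant $G$-bundles on a Galois cover $Y\to X$ \cite{BBN}. Fix the weights and multiplicities. The resulting stack is smooth, and Lemma \ref{l:rank} applies to each of its components.

At a parabolic point $x$, the weights $\pi$ and $1-\pi$ have the same multiplicity. Let $a_x$ and $b_x$ be the multiplicities of the weights $0$ and $\frac12$. Call $x$ \emph{mixed} if both are positive, and \emph{pure} if both are zero.

Let $\epsilon$ and $\epsilon_2$ be as in the introduction. The graded pieces of the flags and the cohomology of $E$ are twisted complexes, so the index divides $\epsilon$, and hence $\epsilon_2$ \cite[Section 3]{BCD}. From now on let $\epsilon$ be even.

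The parabolic degree is zero, so $\deg E\equiv-\sum_xb_x/2$ modulo the multiplicities. Thus $\epsilon$ divides $\sum_xb_x/2$. An orthogonal parabolic bundle, without orientation, exists for any symmetric type in which the multiplicities of $\frac12$ have even sum. Indeed, the product of the local monodromies then lies in the compact special orthogonal group, and every element of that group is a commutator in the orthogonal group.

In particular there is an orthogonal parabolic bundle $V$ whose rank and multiplicities are those of $E_*$ divided by $\epsilon$. Let $U$ be a symplectic, respectively orthogonal, vector space of dimension $\epsilon$. Then $V\otimes U$ is a parabolic $G$-bundle of our type; this is the degeneration used in \cite{BCD}. We call a component \emph{principal} if it contains a bundle of this form.

For any set of parabolic points of even cardinality, there is a parabolic line bundle with trivial square which has weight $\frac12$ exactly on that set. We call tensoring with it a \emph{twist}. A twist exchanges $a_x$ and $b_x$ on the set. It preserves $\epsilon$, the index and the principal components.

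\subsection{The components}

\begin{prop}\label{p:comp}
For $\Sp_{2n}$ the stack is connected. For $\SO_{2n}$ there is exactly one principal component up to reversal of orientation, and every non-principal component has index $1$.
\end{prop}

\begin{proof}
Choose a Lagrangian subspace in each graded piece of weight $\frac12$. This choice determines a self-dual lattice $E'$, which is an ordinary $G$-bundle. The filtration of $E_*$ gives an isotropic flag in $E'_x$ whose largest member has dimension $n-a_x/2$. Conversely, $E'$ and these flags determine $E_*$ and the Lagrangians. So our stack is covered by a stack of ordinary $G$-bundles with isotropic flags. This proves the symplectic case.

In the orthogonal case, the components of the covering stack are classified by $w_2(E')$ and, for each $x$ with $a_x=0$, the family $\sigma_x$ of the maximal isotropic member of the flag. Replace the chosen Lagrangian at $x$ by one meeting it in codimension one. In a suitable local hyperbolic basis, with local parameter $t$, this replaces $(e_1,f_1)$ by $(tf_1,t^{-1}e_1)$. So it changes $w_2$, and it changes $\sigma_x$ if $a_x=0$. Reversing the orientation preserves $w_2$ and changes every $\sigma_x$.

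Suppose that there is no mixed point, and that either a pure point exists or the number of $x$ with $b_x>0$ is even. In this situation we first twist so that $b_x=0$ for all $x$.

Suppose now that two pure points have different $\sigma_x$. Apply Lemma \ref{l:rigid} to the curve $Y$. Over these two points the fiber has canonical Lagrangians in opposite families, so $\beta$ vanishes on both half-spin classes. Their difference is $v$, so the index is $1$. Such a component is not principal. To see this, let $U^+\subset U$ be a Lagrangian. At a pure point, the canonical Lagrangian of $V\otimes U$ meets the fiber of the Lagrangian subbundle $V\otimes U^+$ in dimension $n/2$. So its family is the same at all pure points.

It remains to consider the components on which all pure points have the same $\sigma_x$. There are three cases.
\begin{enumerate}
\item There is a mixed point. By changing Lagrangians we can adjust $\sigma_x$ at every non-pure point with $a_x=0$, and then $w_2$. So there is one component up to orientation.
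\item There are no mixed or pure points, and the number of $x$ with $b_x>0$ is odd. Normalize all $\sigma_x$ by the choice of Lagrangians. Reversing the orientation and normalizing again changes $w_2$. So again there is one component up to orientation.
\item All $b_x$ are zero. Up to orientation there are two components, distinguished by $w_2$. The bundle $V\otimes U$ is hyperbolic on a subbundle of degree zero, so it has $w_2=0$. Let $\kappa$ be a theta characteristic. The parity of $h^0(E'\otimes\kappa)$ is constant in families \cite{Mu2}, and it is odd for $E'=\OO(x_0)\oplus\OO(-x_0)\oplus\OO^{2n-2}$. So where $w_2\neq0$, the space $H^0(E'\otimes\kappa)$ is generically a twisted sheaf of odd rank, and the index is $1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The principal components}

\begin{prop}\label{p:principal}
A principal component has index $\epsilon_2$, unless $G=\SO_{2n}$, $\epsilon=2$ and $n$ is odd.
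\end{prop}

\begin{proof}
The automorphism group of $V\otimes U$ contains $\Sp(U)$, respectively $\SO(U)$. In the orthogonal case it contains $\mathrm O(U)$ if $V$ has even rank, as happens when $\epsilon=2$ and $n$ is even. By Lemmas \ref{l:rank} and \ref{l:dim}, $\epsilon_2$ divides the index.
\end{proof}

Call an orthogonal type \emph{exceptional} if $\epsilon=2$, $n$ is odd, and there is a point $x$ with $2\in\{a_x,b_x\}$ that is either not mixed or the only mixed point.

\begin{prop}\label{p:two}
Let $G=\SO_{2n}$ with $\epsilon=2$ and $n$ odd. A principal component has index $1$ if the type is exceptional, and index $2$ otherwise.
\end{prop}

\begin{proof}
We have $a_x+b_x\equiv2\pmod4$ at every point, and the number of $x$ with $b_x\equiv2\pmod4$ is even. After a twist we may assume that $a_x\equiv2$ and $b_x\equiv0\pmod4$ for all $x$.

Let the type be exceptional at $x$, so that $a_x=2$. If $x$ is not mixed, the orientation of $E_*$ orients the graded piece of weight $0$ at $x$. If $x$ is the only mixed point, the condition $w_2(E')=0$ selects one family of Lagrangians in the piece of weight $\frac12$. This orients that piece, and hence also the piece of weight $0$. An oriented quadratic plane has a distinguished isotropic line. We obtain a twisted line bundle, so the index is $1$.

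Let the type be non-exceptional. Then $a_x\ge6$ at every non-mixed point, and at every point if at most one point is mixed. If at most one point is mixed, let $\eta_1,\eta_2,\eta_3$ be trivial line bundles. Otherwise, assign to each mixed point a nontrivial diagonal element of $\SO_3$, in such a way that the product of these elements is $1$. This is possible for any number of points greater than one. We get parabolic line bundles $\eta_1,\eta_2,\eta_3$ with trivial square, exactly two of which have weight $\frac12$ at each mixed point.

In both cases, subtracting the multiplicities of $\eta_1\oplus\eta_2\oplus\eta_3$ from those required of $V$ leaves a symmetric type with nonnegative multiplicities, in which those of $\frac12$ are even. So we can take $V=\eta_1\oplus\eta_2\oplus\eta_3\oplus V'$, with $V'$ of even rank $n-3$.

The automorphism group of $V\otimes U$ then contains $H=S(\mathrm O_2\times\mathrm O_2\times\mathrm O_2)\times\mathrm O_2$, where the last factor acts on $V'\otimes U$ and is omitted if $V'=0$. Each of the factors $\SO_2$ is inverted by an element of $H$, so $-1\in[H,H]$. Taking determinants, we see that a representation of $H$ on which $-1$ acts by $-1$ has even dimension. By Lemma \ref{l:rank} this component has index $2$. By Proposition \ref{p:comp}, so does every principal component.
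\end{proof}

\section{The Main Results}\label{s:main}

\begin{thm}[Almost simple groups]\label{t:main}
Let $G$ be almost simple, and let $\chi$ be a nontrivial character of $Z$. Consider the canonical gerbe of parabolic $G$-bundles of degree $d$ and types $I_i$, and put $I=\bigcap_iI_i$.
\begin{enumerate}
\item If $d=0$, then $\ind(\chi)=n_\chi(I)$. This holds for every semisimple group.
\item Let $G=\SL_n/\mu_m$. Put $D=dn/m$, and let $\epsilon_I$ be the greatest common divisor of $n$ and the multiplicities. Then
\[
\ind(\chi)=\gcd_{k\in\ZZ}\ \Bigl(\frac m{\gcd(m,kn/m)}\Bigr)^{g}\frac{\epsilon_I}{\gcd(\epsilon_I,\chi-kD)} .
\]
\item If $d\ne0$, and $G$ is $\SO_{2r}$ with $r\ge4$ or a half-spin group of type $D_r$ with $4\mid r$, then $\ind(\chi)=1$.
\item If $d\ne0$ and $G$ is a half-spin group of type $D_r$ with $r\equiv2\pmod4$, then
\[
\ind(\chi)=\gcd\bigl(n_\chi(I),\ 2^gn_v(I),\ 2^{g+1}(g-1)\bigr).
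\]
\end{enumerate}
These cases are exhaustive.
\end{thm}

\begin{proof}
If $d\ne0$ and $\chi\ne0$, then $G$ is neither simply connected nor adjoint. So it is one of the groups in (2)--(4).

Part (1) is Proposition \ref{p:levi} with $\delta=0$.

In (2), Proposition \ref{p:levi} shows that the index of $\beta(1)$ divides $\epsilon_I$. The $j$-th multiple of a Brauer class of index dividing $e$ has index dividing $e/\gcd(e,j)$. Hence $\ind(\chi-kD)$ divides $\tau_k$. By Lemma \ref{l:heis}, $\ind(\chi)$ divides $h_k^g\tau_k$ for every $k$. The converse divisibility is Proposition \ref{p:A}.

Part (3) and the upper bound in (4) are Proposition \ref{p:Dupper}. If $I$ contains both spin nodes, the lower bound in (4) is Proposition \ref{p:Dlower}. If $I$ omits the node whose fundamental weight has class $\chi$, then $n_\chi(I)=1$. If it omits the other spin node, then $I\subset I_\delta$, and Proposition \ref{p:levi} gives $\ind(\chi)=n_\chi(I)$. In these last two cases the upper bound is therefore attained.
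\end{proof}

\begin{example}
Suppose that there are no parabolic points. In case (4) we have $n_\chi(\Delta)=2^{r-1}$ and $n_v(\Delta)=4$, which gives the formula in the introduction. In case (2), let $p$ be a prime and $b\ge2$. Take $n=p^{2b-1}$, $m=\chi=p^b$ and $d=p$. Then the period is $p$ and the index is $p^{\min(g,\,b-1)}$.
\end{example}

\begin{thm}[Symplectic and orthogonal bundles]\label{t:classical}
Let $G=\Sp_{2n}$, or $G=\SO_{2n}$ with $n\ge2$, and fix arbitrary weights and multiplicities as in Section \ref{s:classical}. If $\epsilon$ is odd, the canonical gerbe has index $1$. If $\epsilon$ is even, the following hold.
\begin{enumerate}
\item For $\Sp_{2n}$ the index is $\epsilon_2$.
\item For $\SO_{2n}$ the index is $\epsilon_2$ on the principal components of a non-exceptional type, and $1$ in all other cases.
\end{enumerate}
In particular, if $\epsilon=2^\alpha\ge4$, the principal components for $\SO_{2n}$ have index $2^\alpha$.
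\end{thm}

\begin{proof}
The index divides $\epsilon_2$, which settles the case of odd $\epsilon$. For even $\epsilon$, combine Propositions \ref{p:comp}, \ref{p:principal} and \ref{p:two}.
\end{proof}

\begin{rem}
Part (1) of Theorem \ref{t:classical} is due to \cite{BCD}, and the case $G=\SL_n$ of Theorem \ref{t:main} follows from \cite{Ho,BDL}. Two questions are not settled here. For semisimple groups that are not almost simple, in nonzero degree, we obtain in general only the two bounds of Proposition \ref{p:levi}. Parahoric structures that are not parabolic are treated only for $\Sp_{2n}$ and $\SO_{2n}$.
\end{rem}

\appendix
\section{Two Lemmas on Characters}

\begin{lem}\label{l:generate}
For $I_1,I_2\subset\Delta$, the rings $\ZZ[\Omega]^{W_{I_1}}$ and $\ZZ[\Omega]^{W_{I_2}}$ generate the ring $\ZZ[\Omega]^{W_{I_1\cap I_2}}$.
\end{lem}

\begin{proof}
We may assume that $G$ is simply connected. For a Borel subgroup $B$ and a $G$-variety $S$, the map $R(B)\otimes_{R(G)}K^G(S)\to K^G(G/B\times S)$ is an isomorphism \cite[Theorem 6.1.22]{CG}. Direct image along $G/B\times S\to G/P_{I_1}\times S$ is surjective. Hence $R(P_{I_1})\otimes K^G(S)\to K^G(G/P_{I_1}\times S)$ is surjective.

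Take $S=G/P^-_{I_2}$, where $P^-_{I_2}$ is the opposite parabolic subgroup, and restrict to the open orbit $G/(P_{I_1}\cap P^-_{I_2})$. Restriction to an open subset is surjective on $K^G$, and the stabilizer has Levi subgroup $L_{I_1\cap I_2}$. Thus the multiplication map $R(L_{I_1})\otimes R(L_{I_2})\to R(L_{I_1\cap I_2})$ is onto.
\end{proof}

\begin{lem}\label{l:dim}
Let $H$ be $\Sp_{2h}$, $\mathrm O_{2h}$, or $\SO_{2h}$ with $h\ge2$. A representation of $H$ on which $-1$ acts by $-1$ has dimension divisible by the $2$-part of $2h$.
\end{lem}

\begin{proof}
The weights lie in $\ZZ^h$, and each has an odd number of odd coordinates. For $\Sigma\subset\{1,\dots,h\}$, let $N_\Sigma$ be the number of weights, counted with multiplicity, whose set of odd coordinates is $\Sigma$. The sign changes induced by $H$ form a $2$-group that fixes no nonzero weight, so $N_\Sigma$ is even. By symmetry under permutations, $N_\Sigma$ depends only on $|\Sigma|$. Finally, for odd $j$ the number $\binom hj=\frac hj\binom{h-1}{j-1}$ is divisible by the $2$-part of $h$.
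\end{proof}

\end{document}
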